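# A direct proof of Matui's classification of ℤ²-actions on simple AF algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matui proved that an OrderExt class classifies the uniformly outer, locally KK-trivial ℤ²-actions on a unital simple AF algebra with unique trace. We give a direct proof with a single intertwining argument. It uses Ocneanu's theorem and textbook K-theory. It needs no classification of C\*-algebras or of their single automorphisms, no structure theorem for crossed products, and no homotopy lemma for almost commuting unitaries.

## 1. The theorem and its earlier proofs

Throughout, $A$ is a unital simple AF algebra with a unique tracial state $\tau$. An automorphism $\alpha$ is *uniformly outer* if, for every $a\in A$ and $\varepsilon>0$, every nonzero projection is a finite sum of projections $p_j$ with $\|p_ja\alpha(p_j)\|<\varepsilon$. An action $\varphi$ is uniformly outer if $\varphi_g$ is so for all $g\ne0$. This forces $A$ to be infinite-dimensional, which we assume.

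For automorphisms of $A$, the conditions "KK-trivial", "trivial on $K_0$" and "approximately inner" coincide. An action is *locally KK-trivial* if every $\varphi_g$ is approximately inner. We write $\varphi_1,\varphi_2$ for the generators of a $\mathbb Z^2$-action.

For a path $f$ of unitaries, put
$$\Delta(f)=\frac1{2\pi i}\int_0^1\tau(f'(t)f(t)^*)\,dt,$$
using $\tau\otimes\mathrm{Tr}$ for matrices. This is invariant under homotopies with fixed endpoints, so it is defined for all continuous paths. It is additive under pointwise products [HS].

**The invariant** ([KK], [M, Definition 6.4]). Let $\varphi$ be a uniformly outer, locally KK-trivial $\mathbb Z^2$-action. Let $B=A\rtimes_{\varphi_1}\mathbb Z$, with implementing unitary $\lambda$ and its unique trace, also written $\tau$. Extend $\varphi_2$ to $\tilde\varphi_2\in\operatorname{Aut}(B)$ by fixing $\lambda$, and set
$$\mathcal M_\varphi=\{f\in C([0,1],B):f(1)=\tilde\varphi_2(f(0))\},\qquad E_\varphi=K_1(\mathcal M_\varphi).$$
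The Pimsner–Voiculescu sequence identifies both $K_0(B)$ and $K_1(B)$ with $K_0(A)$. In $K_1(B)$, the class $[p]$ corresponds to $[px\lambda+1-p]$, where $x\in U(A)$ satisfies $x\varphi_1(p)x^*=p$. We obtain an extension with a homomorphism $R:E_\varphi\to\mathbb R$:
$$0\to K_0(A)\to E_\varphi\xrightarrow{q}K_0(A)\to0,\qquad q[f]=[f(0)],\quad R[f]=\Delta(f).$$
Its class in $\operatorname{OrderExt}(K_0(A),K_0(A),\tau)$ is $[\varphi]$. Thus $[\varphi]=[\psi]$ means that some isomorphism $E_\varphi\to E_\psi$ fixes $K_0(A)$ pointwise and respects $q$ and $R$.

**Theorem A** ([M, Theorem 6.6]). *Let $\varphi,\psi$ be uniformly outer, locally KK-trivial $\mathbb Z^2$-actions on $A$. Then $[\varphi]=[\psi]$ if and only if there are an approximately inner automorphism $\theta$ and a $\psi$-cocycle $(z_g)$ with $\theta\varphi_g\theta^{-1}=\operatorname{Ad}z_g\circ\psi_g$ for all $g$.*

We also prove the accompanying Rohlin theorem. The term *towers* is defined in §3.

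**Theorem B** (for $d=2$, [M, Corollary 5.6]). *Let $d\in\{1,2\}$. Let $\varphi$ be a $\mathbb Z^d$-action on $A$ such that, for some $r\geq1$, every $\varphi_{rg}$ is approximately inner. Then $\varphi$ is uniformly outer if and only if it has the Rohlin property, and in that case it has towers.*

### Earlier proofs

Matui's proof of Theorem A runs as follows.

1. Match the first generators using the classification of single automorphisms.
2. Show that $B$ is a simple AT algebra of real rank zero.
3. Apply the Kishimoto–Kumjian characterization of asymptotically inner automorphisms of such algebras [KK].
4. Move the implementing unitaries into $A$, using asymptotic representability and [IM1, Theorem 4.8].
5. Run a second, equivariant intertwining, based on a homotopy lemma for almost commuting unitaries.

Matui and Sato extended this method to cocycle actions and finitely many extremal traces [MS, Theorem 6.9]. The earlier UHF case, due to Katsura and Matui [KM], also uses the classification of single automorphisms and the homotopy lemma. Gardella's recent preprint [G] gives a far more general classification by equivariant KK-theory and traces. Its proof is much longer, and its invariant would still have to be compared with $[\varphi]$. Matui's is the simplest previous proof of Theorem A that I know.

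### What is new

The contribution is the proof, which dispenses with steps 1–5. Three observations replace them.

* An explicit formula reads the invariant off paths of unitaries in $A$ itself (Lemma 4).
* The usual stability argument, applied to paths instead of unitaries, supplies the approximate cocycles with the right K-theory (Lemma 2 and Proposition 6).
* Bott periodicity in a product of matrix algebras supplies the uniform control of homotopies (Lemma 1(d)).

The only deep input beyond standard K-theory is the following theorem, on which [M] also relies.

**Ocneanu's theorem** [O]. *Any two outer actions of a countable amenable group on the hyperfinite II₁ factor are cocycle conjugate.*

Matui's paper also contains theorems on single automorphisms of AH algebras, whose AF cases are used in step 1. We neither use them nor reprove them in that generality.

Several devices are borrowed. The stability formula goes back to [HO], and the intertwining to [EK]. Section 3 streamlines ideas of [K1, K2, N, LO]. Lemma 3 uses the square and the tower formula of [KM]; see also [IM2, §3]. The use of $M_r\oplus M_{r+1}$ to remove a stabilization is as in [BKR].

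## 2. The central sequence algebra

Unless stated otherwise, paths of unitaries are parametrized by $[0,1]$, start at the unit, and are multiplied pointwise. Homotopies of paths fix endpoints.

We use the following standard facts. A unital AF algebra has cancellation, and its unitary group is connected with fundamental group $K_0$. The group $\tau(K_0(A))$ is dense in $\mathbb R$, and every class of positive trace is positive. Every nonzero corner of $A$ receives a unital homomorphism from $M_r\oplus M_{r+1}$, for every $r$.

Write $A=\overline{\bigcup A_n}$ with $\mathbb C1=A_0\subset A_1\subset\cdots$ finite-dimensional, and put $D_n=A\cap A_n'$. Let $P_n$ consist of one minimal projection from each simple summand of $A_n$. Then
$$D_n\cong\bigoplus_{p\in P_n}pAp,\qquad y\mapsto(py)_p.\tag{1}$$

Fix a free ultrafilter $\omega$; "almost all" refers to $\omega$. Let $A^\omega$ be the norm ultrapower, with limit trace $\tau$, and let $F=A^\omega\cap A'$. Uniqueness of the trace gives
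$$\tau(ay)=\tau(a)\tau(y)\qquad(a\in A,\ y\in F).\tag{2}$$
We use three standard diagonal arguments.

* **Slowing.** Suppose that, for each $n$, a statement $Q(n,k)$ holds for almost all $k$. Then $Q(n_k,k)$ holds for almost all $k$ whenever $n_k\to_\omega\infty$ slowly enough.
* **Saturation.** Countably many norm and trace conditions on bounded variables in $A^\omega$, possibly involving the action, can be met exactly if each finite subfamily can be met arbitrarily well [Kir, Lemma A.1].
* **Reindexing.** Given a separable $S\subset A^\omega$, finitely many elements of $F$ can be replaced by copies in $F\cap S'$ with the same traces and equivariant relations. By (2), the copies $y$ can be chosen with $\tau(sy)=\tau(s)\tau(y)$ for $s\in S$.

Averaging over $U(A_n)$ and slowing show that every separable subset of $F$ lies in a subalgebra
$$\prod\nolimits_\omega C_k\subset F,\qquad C_k\subset D_{n_k}\text{ unital and finite-dimensional},\quad n_k\to_\omega\infty.\tag{3}$$

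Let $K$ be the algebraic ultrapower of the group $K_0(A)$. For $(g_k)\in K$, write $\tau((g_k))=\lim_\omega\tau(g_k)\in[-\infty,\infty]$. A projection in $A^\omega$ has a class in $K$. So does a loop $\ell$ in $U(pA^\omega p)$, for a projection $p\in A$. To define it, lift $\ell$ to an equicontinuous sequence of paths, close them up by small exponentials, and take their Bott classes. Any two lifts are uniformly close for almost all $k$, so $[\ell]\in K$ is well defined.

From now on, $p$ always denotes a projection in $A$. Call a function of $p$ *additive* if it depends only on $[p]$ and is additive on orthogonal sums. For a loop $\ell$ in $U(F)$, the function $p\mapsto[p\ell]$ is additive, and $\tau([p\ell])=\Delta(\ell)\tau(p)$ by (2).

**Lemma 1.**

(a) *A unitary of $F$ commuting with a projection $e\in F$ equals $\exp(ih)$ for a self-adjoint $h\in F\cap\{e\}'$ with $\|h\|\le\pi$.*

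(b) *Let $e,f\in F$ be projections. If $[pe]=[pf]$ for all $p$, they are unitarily equivalent in $F$. If $\tau(e)<\tau(f)$, then $e\precsim f$ in $F$.*

(c) *Let $\delta$ be an additive $K$-valued function with $\tau(\delta(p))=c\,\tau(p)$, where $|c|<1$. Then some $4\pi$-Lipschitz loop $\ell$ in $U(F)$ has $[p\ell]=\delta(p)$ for all $p$.*

(d) *Let $(\ell_j)$ be an equicontinuous sequence of loops in $U(F)$ with $[p\ell_j]=0$ for all $p$ and $j$. Then the $\ell_j$ extend to an equicontinuous sequence of maps from the disc to $U(F)$. In particular, each is null-homotopic.*

(e) *A path $\zeta$ in $U(F)$ with $\Delta(\zeta)=0$ is homotopic to a $5\pi$-Lipschitz path.*

*Proof.* (a) Use (3) to lift the projection and the unitary to commuting ones in $C_k$, and take logarithms there.

(b) Lift $e,f$ to projections $e_k,f_k$ as in (3), and fix $n$. By (1) and (2), the required equivalence or subequivalence of $e_k$ and $f_k$ holds in $D_n$ for almost all $k$. Apply slowing.

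(c) Any $g\in K_0(A)$ with $|\tau(g)|<\tau(p)$ is a difference of classes of two projections in $pAp$. Indeed, by density there is a class $g'$ with both $\tau(g')$ and $\tau(g'+g)$ in $(0,\tau(p))$.

Choose representatives $\delta(p)=(\delta_k(p))_k$ and fix $n$. For almost all $k$, (1) gives projections $e_k,f_k\in D_n$ with
$$[pe_k]-[pf_k]=\delta_k(p)\qquad(p\in P_n).$$
By additivity, the same equation holds on $P_0\cup\dots\cup P_n$ for almost all $k$. Slowing gives projections $e,f\in F$ with $[pe]-[pf]=\delta(p)$ on $\bigcup P_n$, and hence for all $p$. Take $\ell(t)=\exp(2\pi ite)\exp(-2\pi itf)$.

(d) Put the range of $\ell_j$ in $\prod_\omega C_{jk}$, with $C_{jk}\subset D_{n_{jk}}$ as in (3). Equicontinuity says that $(\ell_j)$ is a single continuous loop in a quotient of $\prod_{j,k}C_{jk}$. Lifting it and closing up, we get an equicontinuous family of loops $\ell_{jk}$ in $U(C_{jk})$.

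For fixed $j$ and $n$, (1) shows that $[\ell_{jk}]=0$ in $K_0(D_n)$ for almost all $k$. Slow down $n_{jk}$, and replace the exceptional loops by constant ones, so that every $[\ell_{jk}]$ vanishes in $K_0(D_{n_{jk}})$. Then enlarge $C_{jk}$ inside $D_{n_{jk}}$ so that the class vanishes already in $K_0(C_{jk})$.

Put $C=\prod_{j,k}C_{jk}$, $D=\prod_{j,k}D_{n_{jk}}$ and $\ell=(\ell_{jk})$. The map $K_0(C)\to\prod K_0(C_{jk})$ is injective, because projections over $C$ with equal ranks in every coordinate are equivalent. By Bott periodicity, $\operatorname{diag}(\ell,1,\dots,1)$ is therefore null-homotopic in $U(M_r(C))$ for all large $r$. So is $\ell\otimes1_r$, which is a product of $r$ permutation conjugates of that loop. Thus $\ell\otimes 1$ is null-homotopic in the unitary group of $C\otimes(M_r\oplus M_{r+1})$.

Each $D_{n_{jk}}\cap C_{jk}'$ is a finite direct sum of corners of $A$. Hence the inclusion $C\subset D$ extends to a unital homomorphism $C\otimes(M_r\oplus M_{r+1})\to D$. It follows that $\ell$ extends to a continuous map from the disc to $U(D)$. Its image in $\ell^\infty(\mathbb N,F)$ is the required sequence.

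(e) Write $\zeta(1)=\exp(ih)$ as in (a). The loop $\exp(-ith)\zeta(t)$ has $|\Delta|\le1/2$. By (c) and (d), it is homotopic to a $4\pi$-Lipschitz loop. ∎

## 3. Towers and stability

A $\mathbb Z^d$-action $\varphi$ *has towers* if for every $N$ there are projections
$$e_{m,g}\in F,\qquad m\in\{N,N+1\}^d,\quad g\in\textstyle\prod_i\mathbb Z/m_i,$$
with sum $1$ and $\varphi_h(e_{m,g})=e_{m,g+h}$. Nakamura's Rohlin property [N] is the same condition, except that any finite list of shapes $m$ with all $m_i\ge N$ is allowed. By reindexing, towers can be chosen to commute with any given separable subset of $A^\omega$.

**Lemma 2.** *Let $\sigma\in\operatorname{Aut}(A)$ generate a $\mathbb Z$-action with towers. Let $\alpha=\operatorname{Ad}u\circ\sigma$, where $u\in U(A^\omega)$ and $\alpha(A)=A$.*

(i) *If $e\in F$ is an $\alpha$-invariant projection and $z\in U(F\cap\{e\}')$, then $v^*z\alpha(v)=1$ for some $v\in U(F\cap\{e\}')$.*

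(ii) *If $\zeta$ is a path in $U(F)$ with $\Delta(\zeta)=0$ and $\varepsilon>0$, then there is a path $v$ in $U(F)$ such that $v^*\zeta\alpha(v)$ is homotopic to a path staying within $\varepsilon$ of $1$.*

*Proof.* (ii) Put $\zeta_0=1$ and $\zeta_{j+1}=\zeta\alpha(\zeta_j)$. Since $\alpha$ preserves $F$ and $\tau$, these are paths in $U(F)$ with $\Delta(\zeta_j)=0$. Fix $m\in\{N,N+1\}$. By Lemma 1(e), $\zeta_m$ is homotopic to a $5\pi$-Lipschitz path $\mu$. Write $\mu_s(t)=\mu(st)$ and set
$$v_{m,j}=\zeta_j\,\alpha^{j-m}(\mu_{j/m})^*\qquad(0\le j<m).$$
For $j<m-1$,
$$v_{m,j+1}^*\,\zeta\,\alpha(v_{m,j})=\alpha^{j+1-m}\big(\mu_{(j+1)/m}\,\mu_{j/m}^*\big),$$
which stays within $5\pi/N$ of $1$. The remaining term is
$$v_{m,0}^*\,\zeta\,\alpha(v_{m,m-1})=\zeta_m\,\mu_{(m-1)/m}^*.$$
It is homotopic to $\mu\,\mu_{(m-1)/m}^*$, which obeys the same bound.

Choose towers for $\sigma$ commuting with $u$ and with all these paths and homotopies. They are also towers for $\alpha$. For large $N$, the path $v=\sum v_{m,j}e_{m,j}$ works.

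(i) Use the same formulas in $F\cap\{e\}'$. By Lemma 1(a), we can take $\zeta$ ending at $z$ and a $\pi$-Lipschitz $\mu$ ending at $\zeta_m(1)$. Evaluating at $t=1$ gives $\|v^*z\alpha(v)-1\|\le\pi/N$. Apply saturation. ∎

**Proof of Theorem B.** The Rohlin property implies uniform outerness of $\varphi_g$: cut the given projection by almost central towers whose sides exceed $\max_i|g_i|$.

Conversely, let $\varphi$ be uniformly outer. We construct towers first for $d=1$, ignoring all mention of $\varphi_2$, and then for $d=2$.

*Step 1. For every $n$ there is a projection $e\in F$ of trace $n^{-d}$ whose translates $\varphi_g(e)$, $g\in[0,n)^d$, are orthogonal.*

The action on the hyperfinite II₁ factor $\pi_\tau(A)''$ is outer. Indeed, suppose $\varphi_g=\operatorname{Ad}U$ with $g\neq0$. Choose $a\in A$ with $\|a-U^*\|_2<1/2$, and projections $p_j$ with sum $1$ and $\|p_ja\varphi_g(p_j)\|<1/2$. The map $y\mapsto\sum p_jy\varphi_g(p_j)$ is $\|\cdot\|_2$-contractive, fixes $U^*$, and sends $a$ to an element of norm less than $1/2$. This gives $\|U^*\|_2<1$, which is absurd.

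By Ocneanu's theorem, this action is cocycle conjugate to an infinite tensor product of conjugations by the regular representations of the groups $(\mathbb Z/l)^d$, with each $l$ occurring infinitely often. So the factor has a $\|\cdot\|_2$-central sequence of projections $b_k$ of trace $n^{-d}$ with $\|b_k\varphi_g(b_k)\|_2\to0$ for $g\notin n\mathbb Z^d$.

Apply the trace-preserving expectations onto $A_{m_k}\cap A_{n_k}'$, with $n_k\to\infty$ slowly and $m_k\to\infty$ quickly, and take spectral projections for $[1/2,1]$. This changes $b_k$ by $o(1)$ in $\|\cdot\|_2$ and gives a projection $b\in F$. The positive element
$$y=\sum_{0\ne g\in(-n,n)^d}b\,\varphi_g(b)\,b$$
has trace zero.

Using (3), represent $b$ by projections $b_k\in C_k$ and $y$ by positive $y_k\in b_kC_kb_k$. Let $e_k\le b_k$ be the spectral projection of $y_k$ for $[0,\tau(y_k)^{1/2}]$. Then $\tau(b_k-e_k)\le\tau(y_k)^{1/2}$. So $e=(e_k)$ has trace $n^{-d}$ and satisfies $ey=0$, which gives the orthogonality.

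*Step 2. If $n$ is coprime to $r$, we can also arrange that $x_g\varphi_g(e)x_g^*=e$ for a $\varphi$-cocycle $(x_g)$ in $F$.*

Take $e'$ from Step 1 for $rn$, and put $e=\sum_{h\in[0,r)^d}\varphi_{nh}(e')$. This satisfies Step 1 for $n$. Approximate innerness makes $g\mapsto[p\varphi_g(e')]$ periodic modulo $r\mathbb Z^d$. Since $nh$ runs through all residues modulo $r\mathbb Z^d$, the class $[p\varphi_g(e)]$ is independent of $g$. Lemma 1(b) gives $x_i\in U(F)$ with $x_i\varphi_i(e)x_i^*=e$. This suffices for $d=1$.

For $d=2$, the unitary $z=x_2\varphi_2(x_1)\varphi_1(x_2)^*x_1^*$ commutes with $e$. By the case $d=1$ of the theorem, Lemma 2(i) applies to $\operatorname{Ad}x_1\circ\varphi_1$ and $z$. Replacing $x_2$ by $v^*x_2$ makes $z=1$, so $x_1,x_2$ generate a cocycle.

*Step 3. A matrix algebra of full trace.*

Let $\sigma_m=\operatorname{diag}(\exp(2\pi ij/m))_{0\le j<m}$. Call a possibly nonunital homomorphism $\theta:M_m\to F$ *equivariant* if $\varphi_1\theta=\theta\circ\operatorname{Ad}\sigma_m$ and $\varphi_2\theta=\theta$. We claim that there is one with $\tau(\theta(1))=1$.

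Take a large multiple $L$ of $m$, and apply Step 2 with some $n$ coprime to $r$ satisfying $2L<n\le3L$. The elements $e_{gh}=x_g^*ex_h$ satisfy $\varphi_k(e_{gh})=e_{g+k,h+k}$. For $g,h\in\{0,\dots,2L\}^d$ they are matrix units, so they define an embedding $\iota$ of the matrices over this box into $F$.

Define $V:\ell^2(\mathbb Z/L)\to\ell^2(\mathbb Z)$ by
$$(V\xi)(j)=\sin\!\Big(\frac{\pi j}{2L}\Big)\,\xi(j\bmod L)\quad\text{for }0<j<2L,$$
and $(V\xi)(j)=0$ otherwise. It is an isometry because $\sin^2+\cos^2=1$. It intertwines the cyclic and bilateral shifts up to an error $\pi/L$ in norm.

Hence $T\mapsto\iota(V^{\otimes d}T(V^{\otimes d})^*)$ is a homomorphism $M_L^{\otimes d}\to F$ that intertwines conjugation by the $i$-th cyclic shift with $\varphi_i$, up to $2\pi/L$. The image of $1$ has trace $(L/n)^d\ge3^{-d}$. The cyclic shift of order $L$ is unitarily equivalent to $\sigma_m\otimes\operatorname{diag}(\exp(2\pi ij/L))_{0\le j<L/m}$. Restrict to the corresponding copy of $M_m$ in the first tensor factor, and let $L\to\infty$. Saturation gives an equivariant $\theta$ with $\tau(\theta(1))\ge3^{-d}$.

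By saturation again, some equivariant $\theta$ maximizes $t=\tau(\theta(1))$. If $\theta'$ is a reindexed copy commuting with $\theta$, then $\theta+(1-\theta(1))\theta'$ is an equivariant homomorphism of trace $t+(1-t)t$. So $t=1$.

*Step 4. Absorbing the remainder.*

Let $\theta_{jl}$ be the images of the matrix units. The projections $f=1-\theta(1)$ and $\theta_{00}$ are invariant, with traces $0$ and $1/m$. Reindex the projection $e$ of Step 1 so that $e\theta_{00}$ is a projection of positive trace. By Lemma 1(b) there is $v\in F$ with $v^*v=f$ and $vv^*\le e\theta_{00}$. Then $s=n^{-d/2}\sum_{g\in[0,n)^d}\varphi_g(v)$ satisfies
$$s^*s=f,\qquad ss^*\le\theta_{00},\qquad\|\varphi_i(s)-s\|\le2/\sqrt n.$$
By saturation, we may take $s$ invariant.

Consider the two families of partial isometries
$$\big(\theta_{j0}(\theta_{00}-ss^*)\big)_{0\le j<m},\qquad(\theta_{00}s,\ \theta_{10}s,\ \dots,\ \theta_{m-1,0}s,\ f).$$
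Each has a common initial projection, and their $2m+1$ range projections sum to $1$. They define a unital homomorphism $M_m\oplus M_{m+1}\to F$. Its image is fixed pointwise by $\varphi_2$, and $\varphi_1$ acts on it by $\operatorname{Ad}\sigma_m\oplus\operatorname{Ad}\operatorname{diag}(\sigma_m,1)$. Moreover,
$$\|\operatorname{diag}(\sigma_m,1)-\sigma_{m+1}\|\le2\pi/(m+1).$$

Given $N$, take $m$ arbitrarily large with $N\mid m$ and $(N+1)\mid(m+1)$. Being equivalent to cyclic shifts, $\sigma_m$ and $\sigma_{m+1}$ cyclically permute partitions of unity of lengths $N$ and $N+1$. Saturation gives towers for $\varphi_1$ that are fixed by $\varphi_2$.

For $d=2$, exchange the generators to get towers for $\varphi_2$ fixed by $\varphi_1$. Reindex so that the two families commute, and multiply them. ∎

## 4. Cohomology vanishing

From now on, $\varphi$ and $\psi$ are as in Theorem A. By Theorem B, both actions and their generators have towers.

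**Lemma 3.** *Let $u_1,u_2$ be paths in $U(F)$ such that $\ell=u_2\varphi_2(u_1)\varphi_1(u_2)^*u_1^*$ is a loop with $[p\ell]=0$ for all $p$. For every $\varepsilon>0$ there is $v\in U(F)$ with $\|u_i(1)-v\varphi_i(v)^*\|<\varepsilon$ for $i=1,2$.*

*Proof.* Since $\ell(1)=1$, the isometries $T_i(y)=u_i(1)\varphi_i(y)$ of the connected group $U(F)$ commute. They act trivially on $H_1(U(F))=\pi_1(U(F))$. Indeed, $[p\varphi_i(\ell')]=[p\ell']$ for every loop $\ell'$, because $K_0(\varphi_i)=\mathrm{id}$, and so Lemma 1(d) applies.

For $m\in\mathbb N^2$, put $S_i=T_i^{m_i}$ and choose paths $\mu_i$ from $1$ to $S_i(1)$. Define $W_m$ on the boundary of the unit square by
$$W_m(t,0)=\mu_1(t),\quad W_m(t,1)=S_2\mu_1(t),\quad W_m(0,t)=\mu_2(t),\quad W_m(1,t)=S_1\mu_2(t).$$
Its homology class $o(m)$ does not depend on the $\mu_i$: changing one of them by a loop makes cancelling changes on opposite sides.

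For $m=(1,1)$, take $\mu_i=u_i$. The two routes from $(0,0)$ to $(1,1)$ are homotopic to $u_1\varphi_1(u_2)$ and $u_2\varphi_2(u_1)$. Since $\ell$ is null-homotopic by Lemma 1(d), $o(1,1)=0$. Tiling an $m_1\times m_2$ rectangle by the $T$-translates of this square gives $o(m)=0$ for all $m$.

Now choose all the $\mu_i$ to be $\pi$-Lipschitz. By Lemma 1(d), the $W_m$ extend to an equicontinuous family of maps on the square. Extend them to $\mathbb R^2$ by $W_m(s+\xi_i)=S_iW_m(s)$, where $\xi_1,\xi_2$ is the standard basis. The unitaries
$$v_{m,g}=T_1^{g_1}T_2^{g_2}\,W_m(-g_1/m_1,-g_2/m_2)\qquad(g\in\mathbb Z^2)$$
depend only on $g_i$ modulo $m_i$. By equicontinuity, there is $N$ such that $\|T_iv_{m,g}-v_{m,g+\xi_i}\|<\varepsilon$ whenever $m_1,m_2\ge N$.

Choose towers for this $N$ commuting with the $u_i(1)$ and the $v_{m,g}$. Then $v=\sum v_{m,g}e_{m,g}$ satisfies $\|T_iv-v\|<\varepsilon$. ∎

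## 5. Reading the invariant inside $A$

A *system* is a triple $a=(\alpha_1,\alpha_2,w)$ of two automorphisms and a unitary with $\alpha_2\alpha_1=\operatorname{Ad}w\circ\alpha_1\alpha_2$. Actions are the systems with $w=1$. Any pair $x=(x_1,x_2)$ of unitaries gives a perturbed system
$$a^x=(\operatorname{Ad}x_1\circ\alpha_1,\ \operatorname{Ad}x_2\circ\alpha_2,\ w^x),\qquad w^x=x_2\alpha_2(x_1)\,w\,\alpha_1(x_2)^*x_1^*.$$
We have $(a^u)^x=a^{xu}$. For an action, $x$ generates a cocycle exactly when $w^x=1$.

A *frame* of $a$ is a triple $(p,x,\gamma)$, where $x_i\alpha_i(p)x_i^*=p$ for $i=1,2$, and $\gamma$ is a path in $U(pAp)$ from $p$ to $pw^x$. The first condition makes $w^x$ commute with $p$. If the $\alpha_i$ are approximately inner, every $p$ occurs in a frame. The distance between triples is the maximum of the norm distances of their entries.

**Lemma 4.** *Each frame of $\varphi$ has a value $\langle p,x,\gamma\rangle\in E_\varphi$ such that:*

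* **(F1)** *frames at distance less than $1/4$ have the same value;*
* **(F2)** *$\langle p+p',x,\gamma+\gamma'\rangle=\langle p,x,\gamma\rangle+\langle p',x,\gamma'\rangle$ when $pp'=0$;*
* **(F3)** *$\langle p,x,\ell\gamma\rangle=\langle p,x,\gamma\rangle+[\ell]$ for every loop $\ell$ in $U(pAp)$;*
* **(F4)** *$q\langle p,x,\gamma\rangle=[p]$ and $R\langle p,x,\gamma\rangle=\Delta(\gamma)$.*

*Proof.* In the crossed product,
$$x_2\,\tilde\varphi_2(x_1\lambda)\,x_2^*=w^x\,x_1\lambda.\tag{4}$$
Since $x_1\lambda$ commutes with $p$, each $g(t)=\gamma(t)x_1\lambda+1-p$ is unitary. By (4), $g(1)=x_2\tilde\varphi_2(g(0))x_2^*$. Let $\rho_t\in M_2$ be rotation through $\pi t/2$, and put
$$X(t)=\operatorname{diag}(x_2,1)\,\rho_t\operatorname{diag}(x_2^*,1)\,\rho_t^*,\qquad f=X^*\operatorname{diag}(g,1)\,X.$$
The path $X$ runs from $1$ to $\operatorname{diag}(x_2,x_2^*)$, so $f$ is a unitary in $M_2(\mathcal M_\varphi)$. Define $\langle p,x,\gamma\rangle=[f]$.

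The unitary $f$ is a $7$-Lipschitz function of the frame, and unitaries at distance less than $2$ are homotopic. This gives (F1). An orthogonal sum of frames multiplies the corresponding $f$'s, which gives (F2). Replacing $\gamma$ by $\ell\gamma$ multiplies $f$ by the loop $X^*\operatorname{diag}(\ell+1-p,1)X$. Deforming $X(t)$ through $X(st)$ shows that this loop has class $[\ell]$, which gives (F3). Finally, $g(0)=px_1\lambda+1-p$ and $\Delta(f)=\Delta(g)=\Delta(\gamma)$, which gives (F4). ∎

**Marked systems.** Assume $[\varphi]=[\psi]$, and identify $E_\varphi=E_\psi=E$ accordingly. A *marked system* is an expression $\varphi^u$ or $\psi^u$, with $u\in U(A)^2$ remembered. Its frames are given values in $E$ by the rule
$$\langle p,x,\gamma\rangle_{a^u}=\langle p,xu,\gamma\rangle_a.\tag{5}$$
Then (F1)–(F4) and (5) hold for all marked systems.

Give the set of marked systems the coarsest topology in which:

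* the maps $a\mapsto w$ and $a\mapsto\alpha_i(y)$, for $y\in A$, are continuous;
* for each open set $O$ of triples and each $\eta\in E$, the marked systems having a frame in $O$ of value $\eta$ form an open set.

The space of triples is separable and $E$ is countable, so this topology is second countable.

A sequence $\mathbf a=(a_k)$ of marked systems induces a system $(\alpha_1,\alpha_2,\mathbf w)$ on $A^\omega$. We define its frames as before, with $p\in A$ but with $x$ and $\gamma$ in $A^\omega$. Such a frame lifts to frames $(p,x_k,\gamma_k)$ of $a_k$ for almost all $k$. To see this, lift $x$ and correct it by unitaries tending to $1$; then lift $\gamma$ equicontinuously and correct its endpoint by a small exponential.

By (F1), the values of the lifts give a well-defined element $\langle p,x,\gamma\rangle_{\mathbf a}$ of the algebraic ultrapower of $E$. Properties (F1)–(F4) and (5) persist, with $R$ read as a limit along $\omega$.

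**The defect.** Say that $\mathbf a$ *lies over* a marked system $b=(\beta_1,\beta_2,w)$ if $\alpha_i|_A=\beta_i$. Then $\alpha_i(F)=F$. Also $\operatorname{Ad}\mathbf w=\operatorname{Ad}w$ on $A$, so $\mathbf w=zw$ with $z\in U(F)$.

Let $\zeta$ be a path in $U(F)$ ending at $z$. If $(p,x,\gamma)$ is a frame of $b$, then $(p,x,\zeta\gamma)$ is a frame of $\mathbf a$. Put
$$\delta_{\mathbf a,\zeta}(p)=\langle p,x,\zeta\gamma\rangle_{\mathbf a}-\langle p,x,\gamma\rangle_b.$$
By (F4), this lies in $K$.

**Lemma 5.**

(i) *The function $\delta_{\mathbf a,\zeta}$ is well defined and additive, and $\tau(\delta_{\mathbf a,\zeta}(p))=\Delta(\zeta)\tau(p)$.*

(ii) *For a loop $\ell$ in $U(F)$, we have $\delta_{\mathbf a,\ell\zeta}(p)=\delta_{\mathbf a,\zeta}(p)+[p\ell]$. In particular, only the homotopy class of $\zeta$ matters.*

(iii) *Let $v=(v_1,v_2)$ be a pair of paths in $U(F)$, and put $\zeta^v=v_2\alpha_2(v_1)\,\zeta\,\alpha_1(v_2)^*v_1^*$. Then $\mathbf a^{v(1)}$ lies over $b$, and $\delta_{\mathbf a^{v(1)},\zeta^v}=\delta_{\mathbf a,\zeta}$.*

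*Proof.* (i) By (F3), the difference does not depend on $\gamma$. Nearby pairs $(p,x)$ admit nearby paths $\gamma$, so by (F1) it is locally constant in $(p,x)$. The pairs occurring in frames of $b$ with a given class $[p]$ form a connected set. Indeed, starting from one such pair, all of them have the form
$$\big(upu^*,\ (u\,y_ix_i\,\beta_i(u)^*)_{i=1,2}\big),\qquad u\in U(A),\quad y_i\in U(A\cap\{p\}'),$$
and these unitary groups are connected. So the difference depends only on $[p]$.

For orthogonal $p,p'$, cancellation provides one $x$ that serves for both, and (F2) gives additivity. By (F4) and (2), the trace of the difference is $\Delta(p\zeta)=\Delta(\zeta)\tau(p)$.

(ii) This is (F3).

(iii) Put $v^s(t)=v(st)$. Then $s\mapsto(p,\,x\,v(s),\,\zeta^{v^s}\gamma)$ is a continuous family of frames of $\mathbf a$. By (F1), the values at $s=0$ and $s=1$ agree. Apply (5). ∎

## 6. Existence and uniqueness

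**Proposition 6.** *For marked systems $a$ and $b$, every neighbourhood of $b$ contains a perturbation $a^u$.*

*Proof.* All the automorphisms involved are approximately inner. So some sequence $\mathbf a$ of perturbations of $a$ lies over $b$. By Lemma 1(a), we can choose $\zeta$ with $|\Delta(\zeta)|\le1/2$. By Lemma 1(c) and Lemma 5(i) and (ii), we can multiply $\zeta$ by a loop so that $\delta_{\mathbf a,\zeta}=0$. Lemma 5(i) then forces $\Delta(\zeta)=0$.

Let $\varepsilon>0$. Lemma 2(ii) gives a path $v$ such that $v^*\zeta\alpha_1(v)$ is homotopic to a path $\zeta'$ staying within $\varepsilon$ of $1$. Put $\mathbf a'=\mathbf a^{(1,v(1)^*)}$. By Lemma 5(ii) and (iii), $\mathbf a'$ lies over $b$ and $\delta_{\mathbf a',\zeta'}=0$.

Thus the unitary of $\mathbf a'$ is within $\varepsilon$ of that of $b$. Moreover, each frame $(p,x,\gamma)$ of $b$ is within $\varepsilon$ of the frame $(p,x,\zeta'\gamma)$ of $\mathbf a'$, which has the same value. A basic neighbourhood of $b$ imposes only finitely many conditions. So, for small $\varepsilon$, it contains $a_k'$ for almost all $k$. ∎

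**Proposition 7.** *Let $a=(\alpha_1,\alpha_2,w)$ be a marked system, $G\subset A$ a finite set, and $\varepsilon>0$. There is an open neighbourhood $O$ of $a$ such that, whenever $a^u\in O$, some $v\in U(A)$ satisfies*
$$\|[v,y]\|<\varepsilon\quad(y\in G),\qquad\|u_i-v\alpha_i(v)^*\|<\varepsilon\quad(i=1,2).$$

*Proof.* Otherwise there is a sequence $\mathbf a=(a^{u^{(k)}})$ converging to $a$ such that no $u^{(k)}$ admits such a $v$. Convergence of the automorphisms shows that $(u^{(k)})$ defines a pair of unitaries in $F$. Join $1$ to them by paths $u_1,u_2$ in $U(F)$. Convergence of the unitaries $w^{u^{(k)}}$ to $w$ shows that
$$\ell=u_2\alpha_2(u_1)\alpha_1(u_2)^*u_1^*$$
is a loop.

Take defects over $a$. Lemma 5(iii), applied to the constant sequence $a$ and the constant path $1$, gives $\delta_{\mathbf a,\ell}=0$. On the other hand, each frame of $a$ is a limit of frames of $a^{u^{(k)}}$ with the same value. So $\delta_{\mathbf a,1}=0$ by (F1). Lemma 5(ii) now gives $[p\ell]=0$ for all $p$.

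On $F$, the pair $(\alpha_1,\alpha_2)$ agrees with $\varphi$ or with $\psi$, so Lemma 3 applies. Lift the resulting unitary of $F$ to unitaries $v_k\in A$. For almost all $k$, the unitary $v_k$ works for $u^{(k)}$. This is a contradiction. ∎

## 7. Proof of Theorem A

For $\theta\in\operatorname{Aut}(A)$, put $\theta\cdot a=(\theta\alpha_1\theta^{-1},\theta\alpha_2\theta^{-1},\theta(w))$. As unmarked systems,
$$\theta\cdot(a^x)=(\theta\cdot a)^{\theta(x)},\qquad\operatorname{Ad}v\cdot a=a^{(v\alpha_1(v)^*,\,v\alpha_2(v)^*)}.\tag{6}$$

**Sufficiency.** Assume $[\varphi]=[\psi]$. Fix increasing finite sets $G_n$ with dense union in $A$. Let $\chi_n=\varphi$ for even $n$ and $\chi_n=\psi$ for odd $n$.

We construct marked systems $a_n$, decreasing open sets $O_n\ni a_n$, unitaries $V_n$, and pairs of unitaries $y_n$. They will satisfy, as unmarked systems,
$$a_n=\operatorname{Ad}V_n\cdot(\chi_n^{\,y_n}).\tag{7}$$
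Once $a_n$ and $V_n$ are known, choose $O_n$ by Proposition 7 for $a_n$, the set $G_n\cup V_nG_nV_n^*$, and $\varepsilon=2^{-n}$. Shrink $O_n$ so that it lies in $O_{n-1}$ when $n\geq1$. Shrink it further so that each of its members differs from $a_n$ by less than $2^{-n}$, both in its unitary and in the values of its automorphisms on $G_n$.

Start with $a_0=\varphi$, $y_0=(1,1)$ and $V_0=V_1=1$. Choose $a_1=\psi^{y_1}\in O_0$ by Proposition 6.

Given $a_n=(\alpha_1,\alpha_2,w)$ and $O_{n+1}$, Proposition 6 provides
$$a_{n+2}=a_n^u\in O_{n+1}\subset O_n.$$
By the choice of $O_n$, we can write $u_i=r_i\,v\alpha_i(v)^*$, where $\|r_i-1\|<2^{-n}$ and $v$ commutes with $G_n\cup V_nG_nV_n^*$ up to $2^{-n}$. Put
$$V_{n+2}=vV_n,\qquad y_{n+2,i}=V_{n+2}^*\,r_i\,V_{n+2}\;y_{n,i}.$$
By (6), this preserves (7).

We have $\|y_{n+2,i}-y_{n,i}\|<2^{-n}$. On $G_n$, the maps $\operatorname{Ad}V_{n+2}$ and $\operatorname{Ad}V_n$ differ by less than $2^{-n}$, and so do their inverses. Hence $y_n$ converges along the even and the odd indices, to pairs $y$ and $y'$ respectively. Likewise $\operatorname{Ad}V_n$ converges along the even and the odd indices to approximately inner automorphisms $\mu$ and $\nu$.

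Since $a_{n+1}\in O_n$, the two limits in (7) agree:
$$\mu\cdot(\varphi^{y})=\nu\cdot(\psi^{y'}).$$
Put $\theta=\nu^{-1}\mu$ and $z_i=\theta(y_i)^*y_i'$, where $y_i$ and $y_i'$ now denote the components of $y$ and $y'$. Then $\theta\cdot\varphi=\psi^z$. The third entry of this equation says that $z$ generates a $\psi$-cocycle. The first two entries give the required cocycle conjugacy.

**Necessity.** Suppose $\theta\cdot\varphi=\psi^z$ with $\theta$ approximately inner. Extend $\theta$ to a trace-preserving isomorphism $\Theta$ of the crossed products by $\Theta(\lambda)=z_1\lambda$. By (4), $\Theta\circ\tilde\varphi_2=\operatorname{Ad}z_2\circ\tilde\psi_2\circ\Theta$.

Choose a path $Z$ in $U(A)$ from $1$ to $z_2$. Then $f\mapsto Z^*\Theta(f)Z$ is an isomorphism $\mathcal M_\varphi\to\mathcal M_\psi$. It preserves $\Delta$, and hence $R$. It induces $K_0(\theta)=\mathrm{id}$ on the subgroup $K_0(A)$. It also induces the identity on the quotient, since
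$$\Theta(px\lambda+1-p)=\theta(p)\,\theta(x)z_1\lambda+1-\theta(p)$$
represents $[\theta(p)]=[p]$. Hence $[\varphi]=[\psi]$. ∎
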